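\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{quest}{Question}

\def\C{\mathbb C}\def\D{\mathbb D}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\HH{\mathbb H}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}\def\inter{\operatorname{int}}
\def\eps{\varepsilon}

\begin{document}

\title{External maps and the type problem for neutral quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the type problem of Lyubich and Minsky for quadratic polynomials with an irrationally indifferent cycle: every leaf of the natural extension, other than the invariant lift of a Siegel disk, is a complex plane. This was known for fixed Siegel disks of bounded type. The Cremer case proves a conjecture of Cabrera and Kawahira.
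\end{abstract}

\maketitle

\section{Introduction}

By a \emph{backward orbit} of a rational map $P$ we mean a sequence $\hat z=(z_n)_{n\ge0}$ with $P(z_{n+1})=z_n$. It is \emph{regular} if some neighborhood of $z_0$, pulled back along $\hat z$, meets critical points only finitely many times. The path components of the space of regular backward orbits are Riemann surfaces, called \emph{leaves}. Lyubich and Minsky \cite{LM} introduced them in order to attach a hyperbolic $3$-dimensional lamination to $P$. That construction uses the \emph{parabolic} leaves, which are those isomorphic to $\C$. The others are called \emph{hyperbolic}.

The backward orbits that never leave a fixed rotation domain form a hyperbolic leaf, its \emph{invariant lift}. A cycle of $p$ rotation domains gives $p$ such leaves. The type problem of \cite{LM} is the following.

\begin{quest}
Which rational maps have hyperbolic leaves other than the invariant lifts of rotation domains?
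\end{quest}

Some do.

\begin{theorem*}[Kahn, Lyubich and Rempe, \cite{KLR}]
If the Julia set is contained in the postcritical set, then there are uncountably many hyperbolic leaves.
\end{theorem*}

The difficulty lies with backward orbits that converge to the postcritical set. Maps with a Siegel disk or a Cremer point are a natural test, because their postcritical sets contain continua on which there is no expansion. For irrational $\theta$ and $\lambda=e^{2\pi i\theta}$, put
\[P_\theta(z)=z^2+v,\qquad v=\lambda/2-\lambda^2/4 .\]
The fixed point $\lambda/2$ has multiplier $\lambda$.

\begin{theorem*}[Cabrera and Kawahira, \cite{CK}]
If $\theta$ has bounded type, then the invariant lift of the Siegel disk is the only hyperbolic leaf of $P_\theta$.
\end{theorem*}

The same paper ends with a conjecture.

\begin{conjecture}
Some quadratic polynomial with a Cremer point has no hyperbolic leaf.
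\end{conjecture}

We prove that this holds for all of them, and we remove the arithmetic condition in the Siegel case.

\begin{theorem}[Main theorem]\label{thm:main}
Let $P$ be a quadratic polynomial with an irrationally indifferent cycle, of any period and any rotation number. Then every leaf of $P$, other than the invariant lift of a Siegel disk, is parabolic.
\end{theorem}

The proof combines the external map of a Siegel disk with the uniform bounds of Dudko and Lyubich. Its main step is an expansion theorem.

\begin{theorem}\label{thm:exp}
For every irrational $\theta$ there is a compact set $H$ with the following properties.
\begin{enumerate}
\item $H$ contains the critical point, $P_\theta(H)\subset H$, and $\Omega=\C\setminus H$ is connected.
\item The interior of $H$ is the Siegel disk if there is one, and is empty otherwise.
\item Along every backward orbit in $\Omega$, the norm of $DP_\theta^n(z_n)$ for the hyperbolic metric of $\Omega$ tends to infinity.
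\end{enumerate}
\end{theorem}

\subsection{Remarks}

The external map of an invariant set is the circle map obtained by uniformizing its complement and applying Schwarz reflection. It goes back to Ghys and Herman \cite{G,H}, and was developed by Douady and Hubbard \cite{DH} and by P\'erez-Marco \cite{PM}. Our starting point is its use by Ch\'eritat and Roesch \cite{CR}. They show that the other preimages of a filled-in Siegel disk stay away from it, prove that the external map is expanding, and carry this expansion back to the polynomial.

We also carry expansion back from the external map, but in the configuration that their construction has to exclude. Here another preimage, which we call a \emph{bubble}, touches the disk. The external map then fails to be analytic at one point, and it is conjugate to a rotation on the circle. However, its inverse is a univalent self-map of a half-plane, and the bubble itself provides the expansion. We show that the bubble cannot creep along the circle, and that a backward orbit cannot tend to the circle without passing near the bubble infinitely often.

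The theorem says nothing about infinitely renormalizable quadratic polynomials, or about higher degrees.

\subsection{Related work}

The deep input is the paper of Dudko and Lyubich \cite{DL}. The three statements that we use are recalled in Section~\ref{sec:DL}. Bounds on the geometry of bubbles have recently been obtained by Dudko and Lim \cite{DLim}. We do not use them, and we derive the weak estimate that we need from \cite{DL}.

Several of our techniques are classical. The cross-ratio argument of Section~\ref{sec:A} is of the kind used by Yoccoz and \'Swi\c{a}tek for critical circle maps \cite{Yo,Sw}. Following an interval backward until it meets the critical value, as in Section~\ref{sec:B}, is the method of complex bounds \cite{Ya}. McMullen \cite{McM2} used expansion of the hyperbolic metric near a Siegel disk of bounded type. The criterion for parabolicity in Lemma~\ref{lem:crit} is essentially that of \cite{LM}. What is new is that the argument tolerates arbitrarily large partial quotients and applies to every backward orbit.

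\section{Preliminaries}

\subsection{Leaves}

Let $P(z)=z^2+v$, and let $X$ be the closure of $\{P^n(0):n\ge0\}$. We use the following facts from \cite{LM}.
\begin{itemize}
\item Each leaf is isomorphic to $\C$ or to $\D$, since $P$ has no Herman ring.
\item The coordinates $z_n$ are non-constant holomorphic functions on each leaf, and the shift permutes the leaves conformally.
\item If $z_0\notin X$, then $\hat z$ is regular and $z_0$ is a local chart at $\hat z$.
\end{itemize}

\begin{lemma}\label{lem:crit}
Let $\hat z$ be a backward orbit with $z_0\notin X$. Suppose that for infinitely many $n$ there are holomorphic maps $\sigma_n:\D\to\C\setminus X$ with $\sigma_n(0)=z_n$, and that $(P^n\circ\sigma_n)'(0)\to\infty$. Then the leaf of $\hat z$ is parabolic.
\end{lemma}
\begin{proof}
Every iterate $P^j$ is a covering over $\C\setminus X$. So $\sigma_n$ has a unique lift under $P^j$ that sends $0$ to $z_{n+j}$. These lifts, together with the maps $P^i\circ\sigma_n$ for $0\le i\le n$, are the coordinates of a holomorphic map from $\D$ to the leaf. This map sends $0$ to $\hat z$, with derivative $(P^n\circ\sigma_n)'(0)$ in the chart $z_0$. By the Schwarz lemma the leaf is not a disk.
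\end{proof}

\subsection{The theorems of Dudko and Lyubich}\label{sec:DL}

Let $p_m/q_m$ be the convergents of $\theta\in(0,1)$, and let $\delta_m=|q_m\theta-p_m|$. Write $\|\cdot\|$ for the distance to $\Z$. For $m\ge1$ we have
\[\delta_1\le\|\theta\|,\qquad 2\delta_{m+2}<\delta_m,\qquad \delta_m>\frac1{2q_{m+1}},\qquad \|j\theta\|\ge\delta_m\ \text{ for }0<j<q_{m+1}.\]
Moreover, the points $j\theta$, $0\le j<q_{m+1}$, cut $\R/\Z$ into arcs of length $\delta_m$ or $\delta_m+\delta_{m+1}$.

If $\theta$ has bounded type, then the closed Siegel disk $Z$ of $P_\theta$ is a closed Jordan domain, $0\in\partial Z$, and $P_\theta:Z\to Z$ is conjugate to a rotation \cite{D}. The conjugacy defines a \emph{combinatorial length} on $\partial Z$, of total mass $1$. An arc has \emph{level} $m$ if its combinatorial length is $\delta_m$.

\begin{theorem*}[Dudko and Lyubich, {\cite[Theorems 1.1--1.3]{DL}}]
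There is an absolute constant $K$ such that the following hold.
\begin{enumerate}
\item[(DL1)] Let $\theta$ have bounded type, and let $L,I,R$ be consecutive arcs of $\partial Z$ of the same level. The family of curves in $\widehat\C\setminus Z$ that join $I$ to $\partial Z\setminus(L\cup I\cup R)$ has extremal width at most $K$.
\item[(DL2)] If $\theta$ has bounded type, then $Z$ is contained in a $K$-quasidisk on which $P_\theta$ is injective.
\item[(DL3)] For every irrational $\theta$, the critical point lies in a compact set that $P_\theta$ maps homeomorphically onto itself.
\end{enumerate}
\end{theorem*}

Extremal width is the reciprocal of extremal length.

\subsection{The external map and its inverse}\label{sec:ext}

In the rest of this section $\theta$ has bounded type and $P=P_\theta$. Then $P^{-1}(Z)=Z\cup(-Z)$ and $Z\cap(-Z)=\{0\}$.

Let $\psi:\C\setminus\overline\D\to\C\setminus Z$ be the conformal isomorphism whose boundary extension satisfies $\psi(1)=v$. Then $\pi(w)=\psi(e^{-2\pi iw})$ is a covering from the closed upper half-plane $\overline\HH$ onto $\C\setminus\inter Z$, and $\pi^{-1}(v)=\Z$.

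The real points of $\pi^{-1}(0)$ are called \emph{roots}. They form a coset $a+\Z$. The lifts of $-Z$ are called \emph{bubbles}. Each bubble is path connected and meets $\R$ at a single root. Let $B\subset\HH$ be the union of the bubbles without their roots.

Both $\pi:\HH\to\C\setminus Z$ and $P\circ\pi:\HH\setminus B\to\C\setminus Z$ are universal coverings. Hence there is a conformal isomorphism $h:\HH\to\HH\setminus B$ with
\begin{equation}\label{eq:h}
P\circ\pi\circ h=\pi,\qquad h(w+2)=h(w)+1,\qquad \pi(h(w+1))=-\pi(h(w)).
\end{equation}
Since $\pi\circ h$ is a square root of $\pi-v$, the map $h$ extends continuously to $\overline\HH$. It sends the intervals between consecutive integers alternately into $\R$ and onto boundaries of bubbles. Replacing $h$ by $h(\cdot+1)$ if necessary, we may assume that $h([0,1])=[a,a+1]$. The boundaries of the bubbles then correspond to
\[E=\bigcup_{j\in\Z}[2j+1,2j+2].\]
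We may also add an integer to $h$, and we do so to get $0\le\Re h(i)<1$.

The \emph{external map} is the lift $g:\R\to\R$ of $P|_{\partial Z}$ with $g(a)=0$. On $[2j,2j+1]$ we have $h=g^{-1}-j$. Combinatorial length lifts to $\R$, and $g$ is a translation by $\pm\theta$ modulo $1$ in the combinatorial coordinate. We write $|I|$ for the Euclidean length of an interval.

Let $\omega(w,\cdot)$ denote harmonic measure in $\HH$. The harmonic measure of $B$ in $\HH\setminus B$, seen from $h(w)$, equals $\omega(w,E)$. The maximum principle gives, for intervals $A\subset\R\setminus E$ and $I\subset\R$,
\begin{align}
\omega(w,A)&\le\omega(h(w),h(A)),\label{eq:low}\\
\omega(h(w),I)&\le\omega(w,h^{-1}(I))+\omega(w,E).\label{eq:up}
\end{align}

If $J$ is compactly contained in an open interval $T$, and $L,R$ are the components of $T\setminus J$, put
\[b(T,J)=\frac{|T||J|}{|L||R|}.\]
Suppose that $T$ contains no root. By reflection, an integer translate of $h$ extends to a univalent map from $\C\setminus(\R\setminus g(T))$ into $\C\setminus(\R\setminus T)$ that equals $g^{-1}$ on $g(T)$. The hyperbolic length of $J$ in the second domain is proportional to $\log(1+b(T,J))$. The Schwarz lemma therefore gives
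\begin{equation}\label{eq:cr}
b(g(T),g(J))\ge b(T,J)\qquad\text{if $T$ contains no root.}
\end{equation}

\subsection{Lengths of combinatorial intervals}

Put $C_0=e^{\pi K}$.

\begin{lemma}\label{lem:real}
Let $m\ge5$.
\begin{enumerate}
\item If $I,I'$ are adjacent intervals of level $m$, then $|I|\le C_0|I'|$.
\item If $I'\subset I$ share an endpoint and have levels $m+2$ and $m$ respectively, then $|I|\ge(1+1/C_0)|I'|$.
\item Every interval $I$ of level $m$ satisfies $\ell_m\le|I|\le\Lambda_m$, where
\[\ell_m=\frac{C_0^{-2q_{m+1}}}{2q_{m+1}},\qquad \Lambda_m=(1+1/C_0)^{-\lfloor(m-5)/2\rfloor}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $A\subset(0,1)$, sum \eqref{eq:low} over the translates $A+2j$ and let $\Im w\to\infty$. This gives $|h(A)|\ge|A|/2$. Hence $|g^{-1}(A)|\ge|A|/2$ for every interval $A$. If $A$ has combinatorial length less than $\|\theta\|$, then $A$ and $g^{-1}(A)$ are disjoint modulo $1$, so $|A|\le2/3$.

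Let $L,I,R$ be consecutive intervals of level $m$. Since $3\delta_m<\|\theta\|$, their union has length at most $2/3$. Suppose that $|I|>|L|$. Consider the half-circles centered at the midpoint of $L$, with radii between $|L|/2$ and $|I|/2$. They fill a half-annulus on which $\pi$ is injective, and each joins $I$ to the complement of $(L\cup I\cup R)+\Z$. Their extremal width is $\frac1\pi\log(|I|/|L|)$. By (DL1), $|I|\le C_0|L|$. The same holds for $R$, which proves (1).

In (2), the interval $I$ contains $I'$ and one of its neighbors of level $m+2$, so (1) applies. The upper bound in (3) follows by induction. For the lower bound, note that $2q_{m+1}$ consecutive intervals of level $m$ cover a period, and use (1).
\end{proof}

\section{Arbitrary rotation numbers}\label{sec:limit}

Now let $\theta=[0;a_1,a_2,\dots]$ be any irrational number, and let $P=P_\theta$. Put $\theta_k=[0;a_1,\dots,a_k,1,1,\dots]$. An index $k$ marks the objects of Section~\ref{sec:ext} for $\theta_k$.

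The set $Z_k$ contains $0$ and $v_k$, where $|v_k|\ge1/4$, and it lies in the closed disk of radius $2$. After passing to a subsequence, $\psi_k$ converges locally uniformly to a univalent map $\psi$. Put
\[\Omega=\psi(\C\setminus\overline\D),\qquad H=\C\setminus\Omega,\qquad \pi(w)=\psi(e^{-2\pi iw}).\]
Then $\Omega$ is the Carath\'eodory kernel of the domains $\C\setminus Z_k$, and $\pi:\HH\to\Omega$ is a universal covering.

The points $\pi_k(h_k(i))$ are bounded, so $\Im h_k(i)$ is bounded, and $\Re h_k(i)$ is bounded by our normalization. Passing to a further subsequence, we get a locally uniform limit $h$ of the $h_k$. It is non-constant because $h(w+2)=h(w)+1$. So it maps $\HH$ into $\HH$ and satisfies \eqref{eq:h}.

\begin{lemma}\label{lem:H}
The set $H$ has properties (1) and (2) of Theorem~\ref{thm:exp}.
\end{lemma}
\begin{proof}
By Hurwitz's theorem $0\in H$. By \eqref{eq:h}, the preimages of $\pi(w)$ are $\pi(h(w))$ and $\pi(h(w+1))$. Hence $P^{-1}(\Omega)\subset\Omega$, which gives (1). In particular $X\subset H$, and $H$ lies in the filled-in Julia set.

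We next show that $P$ is injective on $\inter H$. Let $Q_k\supset Z_k$ be the quasidisk given by (DL2), so that $\inter Q_k$ and $-\inter Q_k$ are disjoint. The set $Q_k$ contains $0$ and $v_k$, while its interior omits $-v_k$ and $\infty$. So the spherical diameter of $\partial Q_k$ is bounded below. Along a subsequence, the closure of $Q_k$ is therefore the image of $\overline\D$ under a quasiconformal homeomorphism of the sphere, and these homeomorphisms converge uniformly to a homeomorphism. Let $Q$ be the image of $\overline\D$ under the limit.

Compact subsets of $\inter Q$ eventually lie in $\inter Q_k$. Hence $\inter Q$ and $-\inter Q$ are disjoint, and in particular $\infty\notin\inter Q$. The set $\C\setminus Q$ is thus connected and unbounded, and its compact subsets eventually avoid $Z_k$. So it is contained in the kernel $\Omega$. It follows that $H\subset Q$, and $P$ is injective on $\inter H$.

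The interior of $H$ is forward invariant and lies in the union of the bounded Fatou components. In the Cremer case there are no such components, by Sullivan's theorem and the classification of periodic components \cite{Mi}. In the Siegel case every such component eventually maps to the Siegel disk $\Delta$. Since $\partial\Delta\subset X\subset H$ and $\Omega$ is connected and unbounded, we have $\Delta\subset\inter H$. As $P(\Delta)=\Delta$ and $P$ is injective on $\inter H$, we conclude that $\inter H=\Delta$.
\end{proof}

\section{Reduction of the Main Theorem}

A \emph{chain} is a finite or infinite sequence $(\zeta_n)$ in $\HH$ with $\zeta_{n+1}-h(\zeta_n)\in\Z$. By \eqref{eq:h}, every backward orbit in $\Omega$ is the image of a chain under $\pi$. Put
\[N_h(\zeta)=\frac{|h'(\zeta)|\,\Im\zeta}{\Im h(\zeta)}\le1 .\]
The hyperbolic norm of $DP^n(z_n)$ is the reciprocal of $\prod_{j<n}N_h(\zeta_j)$.

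We need three statements, which are proved in the last three sections. The first two concern bounded type, but their constants do not depend on the bound for the partial quotients.

\begin{proposition}\label{prop:A}
Let $\theta$ have bounded type, and let $0<\eps<1$. There is $\kappa<1$, depending only on $\eps$ and $q_6$, such that $N_h(\zeta)\le\kappa$ whenever $\omega(\zeta,E)\ge\eps$ and $\Im h(\zeta)\le1/16$.
\end{proposition}

For $\theta$ of bounded type, let $u_m(\zeta)$ be the supremum of $\omega(\zeta,I)$ over all intervals $I$ of level $m$. This function has period $1$.

\begin{proposition}\label{prop:B}
There is an absolute constant $\eps>0$ with the following property. Let $\theta$ have bounded type, let $m\ge5$, and let $\zeta_0,\dots,\zeta_{N+q_{m+1}}$ be a chain with
\[u_m(\zeta_0)<1/100\le u_m(\zeta_N).\]
Then $\omega(\zeta_n,E)\ge\eps$ for some $n\le N+q_{m+1}$.
\end{proposition}

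\begin{lemma}\label{lem:per}
If Theorem~\ref{thm:main} holds for period one, then it holds for every period.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exp}, assuming Propositions~\ref{prop:A} and~\ref{prop:B}]
By Lemma~\ref{lem:H}, only (3) remains. Let $(\zeta_n)$ be an infinite chain for the limit map $h$. It suffices to show that $N_h(\zeta_n)$ is bounded away from $1$ along a subsequence. Backward orbits are bounded, so $\Im\zeta_n$ is bounded above.

Suppose first that $\Im\zeta_n$ does not tend to $0$. Then $h$ is not an automorphism of $\HH$. Indeed, an automorphism with $h(w+2)=h(w)+1$ has the form $w/2+t$ with $t$ real, and so halves imaginary parts. Therefore $N_h<1$ everywhere. This function is continuous and has period $2$. Infinitely many $\zeta_n$ lie in a compact set modulo $2$, and the claim follows.

Suppose now that $\Im\zeta_n\to0$. Take $\eps$ from Proposition~\ref{prop:B}. Take $\kappa$ from Proposition~\ref{prop:A}; it is the same for all $\theta_k$ with $k\ge6$. Define chains for $h_k$ by
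\[\zeta^k_0=\zeta_0,\qquad \zeta^k_{n+1}-h_k(\zeta^k_n)=\zeta_{n+1}-h(\zeta_n).\]
For each $n$ we have $\zeta_n^k\to\zeta_n$ as $k\to\infty$.

Let $n_0$ be any index such that $\Im\zeta_n<1/16$ for all $n\ge n_0$. Choose $m\ge5$ with $\Lambda_m<\Im\zeta_{n_0}/100$. Then choose $N>n_0$ with $\Im\zeta_N<\ell_m$, where $\ell_m$ is computed from $q_{m+1}(\theta)$. For large $k$ we have $q_{m+1}(\theta_k)=q_{m+1}(\theta)$. Lemma~\ref{lem:real}(3) then shows that, for $\theta_k$,
\[u_m(\zeta^k_{n_0})<1/100\qquad\text{and}\qquad u_m(\zeta^k_N)\ge1/4 .\]
By the two propositions, $N_{h_k}(\zeta^k_n)\le\kappa$ for some $n$ between $n_0$ and $N+q_{m+1}$. One value of $n$ occurs for infinitely many $k$, and it satisfies $N_h(\zeta_n)\le\kappa$. Since $n_0$ can be arbitrarily large, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming also Lemma~\ref{lem:per}]
We may take $P=P_\theta$. Let $\mathcal L$ be a leaf.

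Suppose that some coordinate of some point $\hat z\in\mathcal L$ lies in $\Omega$. After a shift, $z_0\in\Omega$. Let $\sigma_n:\D\to\Omega$ be a universal covering with $\sigma_n(0)=z_n$. Theorem~\ref{thm:exp}(3) says that $(P^n\circ\sigma_n)'(0)\to\infty$. By Lemma~\ref{lem:crit}, $\mathcal L$ is parabolic.

Otherwise every coordinate maps $\mathcal L$ into $H$. The coordinates are open maps, so they take values in $\inter H$. By Theorem~\ref{thm:exp}(2), there is a Siegel disk and $\mathcal L$ is its invariant lift.
\end{proof}

\section{Proof of Proposition~\ref{prop:A}}\label{sec:A}

Throughout this section $\theta$ has bounded type. We first show that the singularity of $g$ at a root is not flat, in a weak sense.

\begin{lemma}\label{lem:flat}
There is $C_1\ge1$, depending only on $q_6$, with the following property. Every interval $S$ with $0<|S|\le1/16$ contains a closed interval $S'$ without roots such that
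\[|S'|\ge|S|/C_1\qquad\text{and}\qquad |g(S')|\le C_1\dist(g(S'),\Z).\]
\end{lemma}
\begin{proof}
One of the two outer quarters of $S$, say $S_1$, satisfies $|S_1|\le\dist(S_1,a+\Z)$. After an integer translation, $S_1\subset(a,a+1)$.

For $m\ge5$, let $[a,a_m^+]$ and $[a_m^-,a+1]$ be the intervals of level $m$ at the two ends of $[a,a+1]$. On $S_1$, the distances to $a$ and to $a+1$ each vary by a factor of at most $2$. By Lemma~\ref{lem:real}(2), the number of points $a_m^\pm$ in $S_1$ is bounded by an absolute constant. Let $S_2$ be the closure of the longest piece into which they cut $S_1$. Then $|S_2|$ is comparable to $|S|$.

If $S_2\subset[a_5^+,a_5^-]$, then $\dist(g(S_2),\Z)\ge\ell_5$, and we take $S'=S_2$. Otherwise we may assume, by symmetry, that
\[S_2=[x,x'']\subset[a_{m+1}^+,a_m^+]\quad\text{for some }m\ge5 .\]
Then $\dist(g(S_2),1)\ge\ell_5$, so only the distance to $g(a)=0$ is at issue. Let $x'$ be the midpoint of $S_2$, and put
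\[L=(a,x),\qquad J=[x,x'],\qquad R=(x',x''),\qquad T=(a,x'').\]

\emph{Case 1: $R$ has combinatorial length less than $\delta_{m+1}$.} Then $g(R)$ lies in the interval of level $m+1$ that starts at $g(x')$. The preceding interval of that level lies in $[0,g(x')]$. By Lemma~\ref{lem:real}(1), $|g(R)|\le C_0\,g(x')$, and we take $S'=\overline R$.

\emph{Case 2: $R$ has combinatorial length at least $\delta_{m+1}$.} The same is then true of $L$, $T$ and $S_2$. Let $q=q_{m+1}$. Up to an integer, $G=g^q$ moves every point by the combinatorial distance $\delta_{m+1}$. So Lemma~\ref{lem:real}(1) shows that $G$ changes the length of each of these four intervals by a factor of at most $1+C_0$. Since $|T|\le2|L|$ and $|S_2|=2|R|$,
\[b(G(T),G(J))\le(1+C_0)^4\,\frac{|T||S_2|}{|L||R|}\le4(1+C_0)^4 .\]
For $0<j<q$ we have $\|j\theta\|\ge\delta_m$. As $T\subset(a,a_m^+)$, the interval $g^j(T)$ contains no root. Applying \eqref{eq:cr} $q-1$ times, we obtain
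\[\frac{|g(J)|}{g(x)}\le b(g(T),g(J))\le b(G(T),G(J))\le4(1+C_0)^4 .\]
We take $S'=J$.
\end{proof}

It follows that a bubble cannot creep along the real line.

\begin{lemma}\label{lem:creep}
There is $\eta>0$, depending only on $q_6$, with the following property. Every path in a bubble whose endpoints are at distance $r\in(0,1/16]$ contains a point with imaginary part at least $\eta r$.
\end{lemma}
\begin{proof}
Suppose that the path stays below the height $\eta r$, where $\eta\le1/2$. Its projection to $\R$ then contains an interval $S$ of length $r/2$. Let $S'\subset S$ be given by Lemma~\ref{lem:flat}.

Above each point of $S'$, take the vertical segment that runs from $\R$ to the first point of $B$. These segments have length less than $\eta r$. So their family has extremal width at least $|S'|/(\eta r)\ge1/(2C_1\eta)$.

The map $h^{-1}$ sends them to curves in $\HH$ that start on an integer translate $A$ of $g(S')$ and accumulate on $E$. Put $d=\dist(A,\Z)$. Each of these curves leaves the $d$-neighborhood of $A$. Using the metric $|dw|/d$ on this neighborhood, we see that their extremal width is at most $|A|/d+2\le C_1+2$.

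Hence $\eta\ge1/(2C_1(C_1+2))$. Any smaller value of $\eta$ has the required property.
\end{proof}

\begin{lemma}\label{lem:size}
Every bubble has diameter at least $1/8$.
\end{lemma}
\begin{proof}
Suppose that the bubble with root $a$ lies within distance $r<1/2$ of $a$. The function $w\mapsto\omega(w,[a-r,a+r]+\Z)$ is at least $1/2$ on $B$. By the maximum principle,
\[\omega(\zeta,E)\le2\,\omega(h(\zeta),[a-r,a+r]+\Z).\]
Letting $\Im\zeta\to\infty$, we get $1/2\le4r$.
\end{proof}

We can now prove the proposition. Write $h(\zeta)=x+iy$, with $y\le1/16$, and put $M=2/\eps$.

The half-disk with center $x$ and radius $My$ meets $B$. Otherwise $\omega(\zeta,E)$ would be at most the harmonic measure of the half-circle in this half-disk, seen from $x+iy$. That measure is $\frac4\pi\arctan(1/M)<\eps$.

Let $\xi\in B$ satisfy $|\xi-x|<My$. By Lemma~\ref{lem:size}, some path in the bubble of $\xi$ starts at $\xi$ and reaches the circle $|w-\xi|=y$. Stop it when it first does so. By Lemma~\ref{lem:creep} it contains a point $\xi'$ with
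\[\Im\xi'\ge\eta y,\qquad |\xi'-x|\le(M+1)y .\]
So the hyperbolic distance in $\HH$ from $h(\zeta)$ to $\xi'\in B$ is bounded in terms of $\eps$ and $q_6$. Writing $\rho_U$ for the hyperbolic density of a domain $U$, we conclude that
\[N_h(\zeta)=\frac{\rho_{\HH}(h(\zeta))}{\rho_{\HH\setminus B}(h(\zeta))}\le\frac{\rho_{\HH}(h(\zeta))}{\rho_{\HH\setminus\{\xi'\}}(h(\zeta))}\le\kappa<1,\]
where $\kappa$ depends only on this bound. \qed

\section{Proof of Proposition~\ref{prop:B}}\label{sec:B}

We will choose an absolute constant $\eps\le1/200$. Assume that $\omega(\zeta_n,E)<\eps$ for every $n\le N+q_{m+1}$. We find a time at which the height of the chain is comparable to the intervals of level $m$ below it. We then follow two such intervals until their common endpoint reaches the critical value.

\subsection{Finding the right scale}

Let $I$ be an interval of level $m$. It contains at most one root. So, up to endpoints, $h^{-1}(I)$ consists of at most two intervals, each of combinatorial length at most $\delta_m$. By \eqref{eq:up},
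\[u_m(\zeta_{n+1})\le2u_m(\zeta_n)+\eps .\]
Let $n\le N$ be the first index with $u_m(\zeta_n)\ge1/100$. Then $u_m(\zeta_n)<1/40$.

Write $\zeta_n=x+iy$, and choose $I$ of level $m$ with $\omega(\zeta_n,I)\ge1/200$. The Poisson formula gives $|I|\ge\pi y/200$ and $\dist(x,I)\le200y$.

We also have $|I|\le201C_0y$. Otherwise, by Lemma~\ref{lem:real}(1), $I$ and its two neighbors would cover $[x-y,x+y]$. This interval has harmonic measure $1/2$, which exceeds $3/40$.

Now let $I'$ be any interval of level $m$ within combinatorial distance $3\delta_m$ of $I$. By Lemma~\ref{lem:real}(1), its length is comparable to $y$ and its distance to $x$ is $O(y)$, with absolute constants. Hence there is an absolute constant $\eps_0>0$ such that
\begin{equation}\label{eq:see}
\omega(\zeta_n,I')\ge\eps_0\quad\text{for all such }I'.
\end{equation}
We set $\eps=\min(\eps_0,1/200)$.

\subsection{Reaching the critical value}

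Consider the set
\[Y=\bigcup_{0\le j<q_{m+1}}g^j(\Z).\]
Its complementary intervals have combinatorial length between $\delta_m$ and $2\delta_m$. Choose $\xi\in Y$ within combinatorial distance $2\delta_m$ of $I$. Let $L$ and $R$ be the two components of $\R\setminus Y$ adjacent to $\xi$. By \eqref{eq:see}, both have harmonic measure at least $\eps_0$ from $\zeta_n$.

Put $T=L\cup\{\xi\}\cup R$, and let $s<q_{m+1}$ be the index with $g^{-s}(\xi)\in\Z$. We claim that for $0\le j\le s$ there is an integer translate $T_j$ of $g^{-j}(T)$ whose two halves $L_j,R_j$ satisfy
\[\omega(\zeta_{n+j},L_j)\ge\eps_0,\qquad\omega(\zeta_{n+j},R_j)\ge\eps_0 .\]
This holds for $j=0$. Suppose that it holds for some $j<s$. The open interval $T_j$ contains no integer, so it lies in $E$ or in $\R\setminus E$. The first case is impossible because $\omega(\zeta_{n+j},E)<\eps_0$. In the second case $h(T_j)$ is an integer translate of $g^{-j-1}(T)$, and \eqref{eq:low} gives the claim for $j+1$.

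Finally, $L_s$ and $R_s$ contain no integer, and their common endpoint is an integer. So one of them lies in $E$. Thus $\omega(\zeta_{n+s},E)\ge\eps_0\ge\eps$, which contradicts our assumption. \qed

\section{Proof of Lemma~\ref{lem:per}}

Let $P(z)=z^2+v$ have an irrationally indifferent cycle of period $p\ge2$. By the theory of tuning \cite{DH,Mi2}, $P^p$ has a quadratic-like restriction $P^p:U\to V$, with $0\in U$ and connected filled-in Julia set $K_0$. A quasiconformal map $\phi$, defined on $V$, conjugates this restriction to a restriction of some $P_\theta$ with $\theta$ irrational. Let $X_0$ be the closure of the orbit of $0$ under $P^p$, and put $X_i=P^i(X_0)$. Then $X=X_0\cup\dots\cup X_{p-1}$.

\subsection{The sets $X_i$ are pairwise disjoint}

Two distinct sets $P^i(K_0)$, $0\le i<p$, can meet only at a repelling fixed point of $P^p$ \cite[Theorem 7.3]{McM1}. It therefore suffices to show that the postcritical set of $P_\theta$ does not contain its repelling fixed point $\beta$.

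Suppose that it does. If the critical orbit lands on $\beta$, then it passes through $-\beta$. If it only accumulates on $\beta$, take a point of the orbit very close to $\beta$ and trace the orbit backward. It comes closer to $\beta$ until the step at which it arrives from near $-\beta$. In both cases $\beta$ and $-\beta$ lie in the postcritical set, which contradicts (DL3).

\subsection{Transferring the type}

Let $\hat z$ be a regular backward orbit that does not stay in a cycle of Siegel disks. After a shift, we may assume that $z_0$ lies in no periodic Siegel disk. There are two cases.

\emph{Case 1: $\dist(z_n,X)\ge r$ for some $r>0$ and infinitely many $n$.} After a further shift, $z_0\notin X$. A small disk around $z_0$ then pulls back univalently along $\hat z$. By the Shrinking Lemma \cite{LM}, univalent pullbacks of a disk that is not contained in a rotation domain converge to constants. So $(P^n)'(z_n)\to\infty$. Lemma~\ref{lem:crit}, with $\sigma_n(t)=z_n+rt$, shows that the leaf is parabolic.

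\emph{Case 2: $\dist(z_n,X)\to0$.} The sets $X_i$ are disjoint, and $P$ maps each into the next. After a shift we may therefore assume that $z_{pn}$ tends to $X_0$ and lies in $U$ for all $n\ge0$. The sequence $(\phi(z_{pn}))$ is a regular backward orbit of $P_\theta$ that does not stay in a Siegel disk. By hypothesis its leaf $\mathcal L_\theta$ is isomorphic to $\C$.

Let $\hat w\in\mathcal L_\theta$. Backward orbits of $P_\theta$ accumulate only on its filled-in Julia set. So $w_n\in\phi(U)$ for all large $n$, locally uniformly in $\hat w$. There is a unique backward orbit $\Phi(\hat w)$ of $P$ whose coordinate of index $pn$ is $\phi^{-1}(w_n)$ for all large $n$, and this orbit is regular.

The map $\Phi$ is continuous and injective, and in local charts it is given by $\phi^{-1}$. It is therefore a quasiconformal embedding of $\C$ into the leaf of $\hat z$. There is no such embedding into $\D$, so this leaf is parabolic. \qed

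\end{document}
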